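\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A Non-Recursive Proof of the Throughput-Delay Trade-off for Hierarchical Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hierarchical cooperation is known, by a theorem of \"Ozg\"ur and L\'ev\^eque, to achieve aggregate throughput $T(n)=\Theta(n^b/\log n)$ with delay $D(n)=\Theta(n^b\log n)$ in a dense wireless network of $n$ nodes, for every $0\le b<1$. We give a short proof that starts from the channel model. Each codeword is amplified and forwarded through a constant number of relay sets, which first grow and then shrink, and the destination inverts the resulting linear map. There is no recursion, quantization, intermediate decoding or MIMO capacity theorem. For $b>0$ the proof also removes the logarithms, giving $T(n)=\Theta(n^b)$ and $D(n)=\Theta(n^b)$ with the coding delay included.
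\end{abstract}

\section{Introduction}

The study of throughput scaling in large wireless networks goes back to Gupta and Kumar \cite{GK00}. They placed $n$ nodes at random in a unit area and found that multihop relaying carries an aggregate throughput $T(n)$ of order $\sqrt n$, up to a logarithmic factor. El Gamal et al.\ \cite{GMPS06} showed that the delay $D(n)$ of multihop is proportional to its throughput. Under random phase fading, \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT07} reached throughput $n^b$ for every $b<1$ by a hierarchy of distributed MIMO transmissions. \"Ozg\"ur and L\'ev\^eque \cite{OL10} then showed that a modified hierarchy achieves throughput $n^b/\log n$ with delay $n^b\log n$.

The proof in \cite{OL10} has several layers. It solves a network multiple access problem by recursion, a step also found by Xie \cite{Xie08}. It then needs a second version of that problem with a random set of receivers, whose proof it omits, and combines the two in a schedule with two cluster sizes. Underneath, it relies on \cite{OLT07} for the rates of quantized distributed MIMO and for the control of interference.

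In this paper, we replace these layers by a single operation, repeated a constant number of times: a set of nodes transmits the numbers it holds, and another set stores a multiple of what it hears. The reason this suffices is that $b<1$ leaves a polynomial surplus of nodes. Relays can then be chosen so close to their source or destination that interference and noise are polynomially weaker than the signal. Such small errors need not be cleaned up along the way. The only outside tools we use are the inequalities of Chernoff, Hoeffding and Bernstein.

Several ingredients have earlier sources. Distributed MIMO with spatial reuse comes from \cite{OLT07}. Serving few pairs at a time, with a bulk of data comparable to the throughput, is the idea of \cite{OL10}. Niesen, Gupta and Shah relay through a region far from both terminals in \cite{NGS09}. In \cite{NGS10} they spread and concentrate messages along a tree of clusters, obtaining throughput results up to factors $n^{o(1)}$; our routes have the same shape.

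A related body of work concerns amplify-and-forward relaying through layers of nodes. Its efficiency at high signal-to-noise ratio was shown in \cite{BZG07}, large layers were analyzed by random matrix methods in \cite{YL07}, and successive clusters were used for beamforming in \cite{MLO13}. What we add is a choice of routes and schedule that puts all $n$ pairs in this high signal-to-noise regime, with delay proportional to throughput.

\section{Setting and Main Results}

We use the model of \cite{OL10}. Nodes $1,\dots,n$ are placed independently and uniformly in the unit square. A permutation, independent of the positions, assigns a destination to each source. In slot $m$, node $i$ receives
\[
Y_i[m]=\sum_{k\ne i} r_{ik}^{-\alpha/2}e^{j\theta_{ik}[m]}X_k[m]+Z_i[m].
\]
Here $r_{ik}$ is the distance between $i$ and $k$, $\alpha\ge2$, and the $Z_i[m]$ are independent circular Gaussians of variance $N_0$. The phase processes $\theta_{ik}[\cdot]$ are stationary and ergodic with uniform marginals. They are i.i.d.\ over the links $(i,k)$ and independent of the positions and the noise. The nodes know the channel gains and have power $P$. Our schemes satisfy $|X_k[m]|^2\le P$ in every slot. Logarithms are natural, and $n$ is assumed large.

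A scheme repeats a \emph{frame} of $F$ slots in which every source sends $B$ bits, so its aggregate throughput is $T(n)=nB/F$. The delay $D(n)$ is the average time from the departure of a bit from its source to its decoding at the destination. As in \cite{GMPS06,OL10}, waiting at the source is not counted. We do count the time spent on coding, so we must specify an error criterion.

\begin{definition}
A point $(T(n),D(n))$ is \emph{achievable} if, with high probability (w.h.p.) over the positions, there is a scheme with this throughput and delay in which, whatever the messages, all $nB$ bits of a frame are decoded correctly with probability at least $1-n^{-2}$.\footnote{If code length is not charged to the delay, this also gives arbitrarily small error at fixed large $n$. Mask each message by a random pad shared with its destination. Failure of a frame started in slot $m$ is then a stationary ergodic event in $m$. Our frames have $F=O(n\log n)$ slots, so in the long run a fraction at most $Fn^{-2}=o(1)$ of them fail. An outer code of constant rate corrects these.}
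\end{definition}

Our goal is the main theorem of \cite{OL10}.

\begin{theorem}\label{thm:main}
For every $0\le b<1$, hierarchical cooperation achieves
\[
(T(n),D(n))=\Theta\big(n^b/\log n,\;n^b\log n\big).
\]
\end{theorem}

For $b>0$ it follows by slowing down the scheme of the next result.

\begin{theorem}\label{thm:nolog}
For every $0<b<1$, the point $(T(n),D(n))=\Theta(n^b,n^b)$ is achievable. This holds whatever the dependence of each phase process over time.
\end{theorem}

\section{Overview of the Scheme}

This section is an informal guide; the proof is in Sections~\ref{sec:routes} and~\ref{sec:decode}. Let $K\approx n^b$ and cut the network into $K$ cells. A \emph{session} serves pairs whose sources lie in distinct cells, and whose destinations do too. Each source sends a codeword of $K$ symbols.

\textbf{Phase 1: Spreading.} The codeword moves through larger and larger relay sets around the source. The number of symbols sent at once, which we call the \emph{width} of a hop, grows from $1$ towards $K$.

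\textbf{Phase 2: Crossing.} Two hops of width $K$ carry it to the relays around the destination.

\textbf{Phase 3: Collecting.} It moves through smaller and smaller relay sets until it reaches the destination.

One count applies to every hop. At width $w$, a pair needs about $K/w$ slots. We let one cell in every $w$ be active, so the hop needs about $w$ rounds, or $K$ slots in total. Thus about $n/K$ sessions of $O(K)$ slots each deliver $nK$ bits, and both throughput and delay are of order $K$.

\section{Hierarchical Cooperation along Fixed Routes}\label{sec:routes}

Fix $0<b<1$ and an integer $h\ge1$ with $b(2h+5)<2h$. Put
\[
q=\lceil n^{b/(2h)}\rceil,\qquad K=q^{2h}=\Theta(n^b),\qquad L=2h+2 .
\]
For large $n$ we have $q\ge4$ and $n\ge q^5K$. For each \emph{level} $\ell=0,\dots,h$, define a width and a range by
\[
w_\ell=q^{2\ell},\qquad
\rho_\ell=\begin{cases}q^{\ell-h-1},&\ell<h,\\ 1,&\ell=h.\end{cases}
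\]
Let $a=8^{-\alpha/2}$, and let $\lambda$ be the integer that Lemma~\ref{lem:matrix} below provides for this $a$. Implied constants may depend on $b,h,\alpha,P$ and $N_0$.

Divide the square into $K$ cells of side $q^{-h}$. The \emph{class} of node $i$ is $i\bmod L$. Classes serve only to make different hops independent.

\subsection{Routes}

For $\ell<h$, let $A_\ell(z)$ consist of the points of the square whose distance from node $z$ lies in $[\rho_\ell/2,\rho_\ell]$. For a pair $(s,d)$, let $A_h$ consist of the points at distance at least $1/3$ from both $s$ and $d$. The route of the pair visits the $L-1$ regions
\[
A_0(s),\dots,A_{h-1}(s),\;A_h,\;A_{h-1}(d),\dots,A_0(d).
\]
Let $c$ be the class of $d$. For $0<t<L$, let $V_t$ be the set of nodes of class $c+t\pmod L$ in the $t$-th region. Put $V_0=\{s\}$ and $V_L=\{d\}$.

\emph{Hop} $t$ goes from $V_{t-1}$ to $V_t$. Its level is $\ell=\min(t-1,L-t)$. Its \emph{anchor} is $s$ if $t\le h+1$, and $d$ otherwise. One end of the hop lies in a region of level $\ell$. The other end is the anchor if $\ell=0$, and lies within $\rho_{\ell-1}$ of the anchor if $\ell\ge1$. We have $\rho_{\ell-1}\le\rho_\ell/4$ and $\rho_{h-1}\le1/16$, so the triangle inequality gives
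\begin{equation}\label{eq:own}
\rho_\ell/4\le r_{ik}\le2\rho_\ell\qquad(k\in V_{t-1},\ i\in V_t).
\end{equation}

\begin{lemma}\label{lem:count}
W.h.p., every cell contains at most $2n/K$ nodes, and every relay set $V_t$ in a region of level $\ell$ contains at least $\lambda q^{2\ell+2}$ nodes.
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{lem:count}:}
A region of level $\ell$ has area at least $\rho_\ell^2/4$. Indeed, a full quadrant of each ring lies in the square, and $A_h$ has area at least $1-2\pi/9$. Each class has at least $n/(2L)$ nodes other than $s$ and $d$. Given the positions of $s$ and $d$, the number of these nodes in the region is binomial, with mean at least
\[
n\rho_\ell^2/(8L)\ge q^{2\ell+3}/(8L).
\]
This exceeds $2\lambda q^{2\ell+2}$ for large $n$. The number of nodes in a cell is binomial with mean $n/K\ge q$. By Chernoff's bound, each of the $O(n)$ requirements fails with probability $e^{-\Omega(q)}$. \hfill$\square$

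\smallskip
From now on, fix positions for which the lemma holds. In particular, both ends of a hop of level $\ell\ge1$ have at least $\lambda w_\ell$ nodes.

\subsection{Scheduling}

Two pairs \emph{conflict} if their sources share a cell or their destinations share a cell. A pair conflicts with at most $4n/K-2$ others, so greedy coloring splits the pairs into at most $4n/K$ groups without conflicts. Split each group according to the class of the destination, and call the nonempty parts \emph{sessions}. A session has at most $K$ pairs, so there are $\Theta(n/K)$ sessions. A frame runs them one after another, and a session runs hops $1,\dots,L$ in order.

A hop of level $\ell$ is divided into $4w_\ell$ \emph{rounds}. A pair is assigned to a round by the two integer coordinates of its anchor's cell, taken modulo $2q^\ell$. At level $h$, a round therefore contains at most one pair.

At a level $\ell<h$, fix a pair in a round. The anchor cell of any other pair in this round is offset by $2q^\ell(g_1,g_2)$ cells, for some integers $g_1,g_2$. Put $g=\max(|g_1|,|g_2|)$. Then $1\le g\le q^h$, and each value of $g$ occurs for at most $8g$ pairs. The two anchors are at distance at least $(2gq^\ell-1)q^{-h}\ge gq\rho_\ell$, and the nodes of each hop are within $\rho_\ell$ of its anchor. Hence, for a node $i$ used by the fixed pair and a node $k$ used by the other pair,
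\begin{equation}\label{eq:other}
r_{ik}\ge(gq-2)\rho_\ell\ge gq\rho_\ell/2 .
\end{equation}
By \eqref{eq:own} and \eqref{eq:other}, no node has two roles in one round.

\subsection{Forwarding}

Take a maximal subset of $[-1,1]^K$ whose points are at Euclidean distance at least $\sqrt K/5$ from each other. The balls of radius $\sqrt K/5$ around these points cover the cube. Each has volume at most $(2\pi e/25)^{K/2}<1$, so there are at least $2^K$ points. The source encodes $K$ bits as one of them, denoted $x_0$.

After hop $t$, the set $V_t$ holds a complex vector $x_t$, of length $K_t$. Its entries are assigned cyclically to the nodes of $V_t$, so that any $|V_t|$ consecutive entries have distinct holders.

Consider hop $t$, of level $\ell$, and write $w=w_\ell$. Cut $x_{t-1}$ into consecutive blocks of $w$ entries. During its round, the pair uses one slot per block, as follows.
\begin{itemize}
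\item[(1)] The $w$ holders of the block simultaneously transmit their entries, multiplied by $\sqrt P$.
\item[(2)] The holders of the next $\lambda w$ entries of $x_t$ listen. If $\ell=0$, only the holder of the next entry listens.
\item[(3)] Each listener multiplies its received signal by
\[
\frac{(\rho_\ell/4)^{\alpha/2}}{\sqrt{Pw}\,\log n}
\]
and stores the result as its entry of $x_t$. If the result has modulus greater than $1$, it stores $0$ instead.
\end{itemize}
All entries have modulus at most $1$, so the power constraint holds. Each $K_t$ is $K$ times a power of $\lambda$. It is thus divisible by every width, and $K\le K_t\le\lambda^LK$.

Hop $t$ lasts $4w\cdot K_{t-1}/w=4K_{t-1}$ slots. A session therefore lasts $\Theta(K)$ slots, and a frame lasts $\Theta(n)$ slots. Every bit leaves its source in the first hop of its session and is decoded after the last. Hence
\begin{equation}\label{eq:TD}
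T(n)=\Theta(K),\qquad D(n)=\Theta(K).
\end{equation}
It remains to show that the destinations can decode.

\section{Hierarchical Cooperation with End-to-End Decoding}\label{sec:decode}

We use two textbook inequalities \cite[Ch.~2]{Ver18}. Let $\xi_k$ be independent and uniform on the unit circle, and let $\beta_k$ be constants with $\sum_k|\beta_k|^2\le\sigma^2$. Hoeffding's inequality, applied to the real and imaginary parts, gives
\begin{equation}\label{eq:hoeff}
\Pr\Big(\Big|\sum_k\beta_k\xi_k\Big|>\tau\sigma\Big)\le4e^{-\tau^2/4}\qquad(\tau>0).
\end{equation}
A circular Gaussian of variance at most $\sigma^2$ obeys the same bound. Next, let $U_1,\dots,U_N\ge0$ be independent, with $\Pr(U_i>u)\le4e^{-u/4}$ for all $u>0$. Bernstein's inequality gives an absolute constant $c_0>0$ such that, for $0<\delta\le1$,
\begin{equation}\label{eq:bern}
\Pr\Big(\Big|\sum_i(U_i-\mathbb EU_i)\Big|>\delta N\Big)\le2e^{-c_0\delta^2N}.
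\end{equation}

The next lemma is the standard net argument for tall random matrices \cite[Ch.~4]{Ver18}. We include its proof because our entries have unequal moduli.

\begin{lemma}\label{lem:matrix}
For $0<a\le1$ there is an integer $\lambda\ge2$ with the following property. Let $\Phi$ be a $\lambda w\times w$ matrix whose entries have independent uniform phases and fixed moduli in $[a,1]$. Then, with probability at least $1-2e^{-w}$,
\[
\|\Phi v\|\ge a\sqrt w\,\|v\|\qquad\text{for all }v\in\mathbb C^w .
\]
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{lem:matrix}:}
Put $N=\lambda w$ and $\Delta=\Phi^*\Phi-\mathbb E\,\Phi^*\Phi$. The matrix $\mathbb E\,\Phi^*\Phi$ is diagonal, with diagonal entries at least $a^2N$. For a fixed unit vector $v$, the variables $U_i=|(\Phi v)_i|^2$ are independent, and \eqref{eq:hoeff} gives the tail bound needed in \eqref{eq:bern}. So $|v^*\Delta v|\le a^2N/4$, except with probability $2e^{-c_0a^4N/16}$.

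By comparing volumes, the unit sphere of $\mathbb C^w$ has a $1/4$-net with at most $9^{2w}$ points. Moving $v$ to the nearest net point changes $v^*\Delta v$ by at most $\|\Delta\|/2$. As $\Delta$ is Hermitian, $\|\Delta\|$ is at most twice the maximum of $|v^*\Delta v|$ on the net. Choose $\lambda\ge2$ with $c_0a^4\lambda/16\ge1+2\log9$. The union bound gives $\|\Delta\|\le a^2N/2$, except with probability $2e^{-w}$. In that case all eigenvalues of $\Phi^*\Phi$ are at least $a^2N/2\ge a^2w$. \hfill$\square$

\subsection{A Single Hop}

\begin{lemma}\label{lem:hop}
Fix the messages of a frame. Except with probability $e^{-\Omega(\log^2n)}$, every hop of every pair satisfies
\[
x_t=G_tx_{t-1}+e_t ,
\]
where the matrix $G_t$ depends only on the channel gains, $\|G_tv\|\ge a\|v\|/\log n$ for all $v$, and every entry of $e_t$ has modulus at most $(\log n)/q$.
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{lem:hop}:}
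Consider a slot of hop $t$ in which a pair sends the block $v$. Let $\ell$ be the level and $w=w_\ell$. In step (3), the listeners compute
\begin{equation}\label{eq:slot}
\frac{\Phi v+J+\tilde Z}{\sqrt w\,\log n}.
\end{equation}
Here $\Phi$ is the channel matrix from the pair's transmitters to its listeners, multiplied by $(\rho_\ell/4)^{\alpha/2}$. The vectors $J$ and $\tilde Z$ are the interference from other pairs and the noise, multiplied by $(\rho_\ell/4)^{\alpha/2}/\sqrt P$.

Let $G_t$ be block diagonal, with one block $\Phi/(\sqrt w\log n)$ for each slot. By \eqref{eq:own}, the entries of $\Phi$ have moduli in $[a,1]$. If $\ell=0$, then $\Phi$ is a scalar of modulus at least $a$. If $\ell\ge1$, then $w\ge q^2$, and Lemma~\ref{lem:matrix} fails for $\Phi$ with probability at most $2e^{-q^2}$. When no block fails, $G_t$ has the stated lower bound.

Now fix a listener $i$, and let $c$ be the class of the destinations in this session. The values transmitted in hop $t$, by all pairs, are functions of the phases and noises at the listeners of hops $1,\dots,t-1$ of the session. Those listeners have classes $c+1,\dots,c+t-1$, whereas $i$ has class $c+t$. The transmitted values are therefore independent of the phases $\theta_{ik}$ and the noise at $i$. Condition on these values, and recall that they come from entries of modulus at most $1$. Then \eqref{eq:hoeff} applies to each of the three terms of \eqref{eq:slot} at node $i$.
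\begin{itemize}
\item For $\Phi v$, we may take $\sigma^2=w$.
\item The term $J$ vanishes if $\ell=h$. Otherwise, by \eqref{eq:other} and $\alpha\ge2$, a transmitter of a pair with offset $g$ has a coefficient of modulus at most $1/(2gq)$. Since $q^h\le\sqrt n$, we may take
\[
\sigma^2=\sum_{g=1}^{q^h}\frac{8gw}{(2gq)^2}\le\frac{2w\log n}{q^2}.
\]
\item For $\tilde Z$, we may take $\sigma^2=N_0w/(Pq^2)$. Indeed, $(\rho_\ell/4)^\alpha\le w/q^2$, because $\rho_\ell\le q^{-2}$ if $\ell<h$, and $w\ge q^2$ if $\ell=h$.
\end{itemize}
Choose $\tau=(\log n)/2$. Except with probability $12e^{-(\log n)^2/16}$, the three terms contribute to \eqref{eq:slot} at most
\[
\frac12,\qquad\frac{\sqrt{2\log n}}{2q},\qquad\frac{\sqrt{N_0/P}}{2q}
\]
in modulus. For large $n$, the last two sum to at most $(\log n)/q\le1/2$. The result is thus stored unchanged, and its error is as claimed.

A frame involves $O(nK)=O(n^2)$ blocks and entries. A union bound, which needs no independence between slots, finishes the proof. \hfill$\square$

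\subsection{The Whole Route}

\noindent\textit{Proof of Theorem~\ref{thm:nolog}:}
Suppose that the conclusion of Lemma~\ref{lem:hop} holds. Each $G_t$ then has a left inverse $G_t^+=(G_t^*G_t)^{-1}G_t^*$ of norm at most $(\log n)/a$. The destination holds $x_L$ and knows the gains, so it can compute
\[
\hat x=G_1^+\cdots G_L^+x_L=x_0+\sum_{t=1}^LG_1^+\cdots G_t^+e_t .
\]
Since $L$ and $\lambda$ are constants and $q$ grows as a power of $n$,
\[
\|\hat x-x_0\|\le L\Big(\frac{\log n}{a}\Big)^{L}\,\frac{\log n}{q}\sqrt{\lambda^LK}=o(\sqrt K).
\]
For large $n$ this is less than $\sqrt K/10$, so the codeword nearest to $\hat x$ is $x_0$. All pairs therefore decode correctly, except with probability $e^{-\Omega(\log^2n)}\le n^{-2}$. By \eqref{eq:TD}, the throughput and the delay are $\Theta(n^b)$. \hfill$\square$

\smallskip
\noindent\textit{Proof of Theorem~\ref{thm:main}:}
For $b>0$, run the scheme of Theorem~\ref{thm:nolog} in every $\lceil\log n\rceil$-th slot only. This divides the throughput by $\Theta(\log n)$ and multiplies the delay by $\Theta(\log n)$.

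For $b=0$, no relays are needed. Each source in turn sends one bit by repeating $\pm\sqrt P$ for $\lceil C\log n\rceil$ slots. The destination removes the phases, averages, and takes the sign of the real part. All distances are at most $\sqrt2$, so for a large constant $C$ the error probability is at most $n^{-3}$ per bit. The throughput is $\Theta(1/\log n)$ and the delay is $\Theta(\log n)$. \hfill$\square$

\section{Conclusion}

The throughput-delay trade-off of hierarchical cooperation follows from one forwarding rule, one schedule and one estimate for a single hop. Without the logarithms, it continues the multihop line $D(n)=\Theta(T(n))$ to every exponent below $1$. The relays need no knowledge of the phases, but they store analog values, and each destination must know the gains along its route. We have not tried to optimize the constants, which deteriorate as $b$ approaches $1$.

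\end{document}
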